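\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newcommand{\E}{\mathrm{E}}
\newcommand{\al}{{\checkmark}}
\newcommand{\cf}{{\times}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Short Proof that Network Coherence Time Matters --\\
Posterior Copies and the Odd Cycle Bound\\ under Finite Precision CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a short, self-contained proof of the odd cycle bound of Davoodi and Jafar on the symmetric degrees of freedom (DoF) of partially connected interference networks with finite precision CSIT and unit coherence time. The proof works directly on the Gaussian channel. It replaces the counting of aligned image sets by one extra random variable, a second set of codewords drawn from the posterior distribution given the aligned interference. The bound itself needs a correction when the cycle enters and leaves an alignment set at the same message: a nine user network achieves $7/15$ DoF per user where the original statement allows only $4/9$. We prove the original bound for all other cycles and a corrected bound for these, and show that the result is the best possible for every value of the cycle parameters.
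\end{abstract}

\section{Introduction}
How much does an interference network lose when its channels change with every symbol? Suppose that the receivers know the channels perfectly, while the channel state information at the transmitters (CSIT) has only finite precision. For long coherence times, Jafar \cite{TIM} showed that $1/2$ DoF per user is achievable exactly when the network has no internal conflicts. For coherence time $T_c=1$, Naderializadeh and Avestimehr \cite{NA} developed repetition schemes and outer bounds, and Gou et al.\ \cite{Gou} showed that $1/2$ remains achievable if, in addition, a certain reduced graph has no odd cycles. Naderializadeh, El Gamal and Avestimehr \cite{NEA} proved that a bipartiteness condition of this kind is necessary for linear schemes over finite symbol extensions. The converse for arbitrary codes is due to Davoodi and Jafar \cite{DJ}, whose main theorem turns each odd cycle into an explicit bound below $1/2$.

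Their proof, the only one that we know of, follows the aligned image sets approach of \cite{AIS}. It passes to an integer-valued deterministic channel, contracts paths of aligned messages by a submodularity induction, makes the codewords a function of the conflicting signals, and then bounds the expected size of an aligned image set by summing alignment probabilities. The proof given here needs none of these steps. We observe the signals that are supposed to align, and draw a second set of codewords $X'$ from the posterior law of the true codewords $X$. The aligned signals carry at least $I(X;X')$ plus a sum of logarithmic distances between $X$ and $X'$. The conflicting signals carry at most $I(X;X')$ plus another such sum. The unknown term $I(X;X')$ cancels, and the two sums are compared by walking once around the cycle. The only tools are Fano's inequality and textbook properties of entropy.

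The theorem of \cite{DJ} cannot be proved exactly as printed.\footnote{All references to \cite{DJ} are to its arXiv text. We have not compared it with the journal version.} Its parameter $m_2$ counts the alignment sets that the cycle visits at a single message. When $m_2=0$ we obtain the printed bound. When $m_2>0$ the printed bound is false in general, and we obtain the strongest true bound in the same parameters. Both corollaries of \cite{DJ} remain valid.

Several ingredients come from earlier work. The geometric fact behind the proof, that two distant codewords with the same image nearly determine a channel coefficient, is the central observation of \cite{AIS}. The bounds for single alignment and conflict edges are standard in topological interference management \cite{TIM}. The plan of bounding conflicts minus alignments from both sides, and the count $(m-1)/2$, are from \cite{DJ}. A conditionally independent copy is the device of Zhang and Yeung \cite{ZY}, now called the copy lemma \cite{DFZ}. Independent replicas of users appear in the outer bounds of \cite{YSJ,KA}, and bounding entropy with a trial density is familiar from \cite{LM}. Our contribution is the use of the copy in place of the counting argument, together with the correction and its tightness.

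\section{Definitions}\label{sec:def}
We recall the terminology of \cite{TIM,DJ}. User $k\in[K]=\{1,\ldots,K\}$ has message $W_k$, and $\mathcal{M}_k\subseteq[K]\setminus\{k\}$ is the set of interfering transmitters heard by Receiver $k$.

\begin{definition}[Alignments and Conflicts]
Distinct messages $W_u,W_v$ are joined by an alignment edge if $u,v\in\mathcal{M}_k$ for some $k$, and by a conflict edge if $v\in\mathcal{M}_u$ or $u\in\mathcal{M}_v$. The connected components formed by the alignment edges are the alignment sets. A conflict edge with both ends in one alignment set is an internal conflict.
\end{definition}

\begin{definition}[Reduced Graph $\mathbb{G}_r$]
The graph $\mathbb{G}_r$ has a vertex for each alignment set of size at least two. Two such sets are adjacent if some conflict edge joins them.
\end{definition}

\begin{definition}[Completed Cycle $\mathcal{C}_c$ and Parameters $m,m_2,l_\Sigma$]
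Take a cycle of length $m$ in $\mathbb{G}_r$ and realize each of its edges by a conflict edge. Each of the $m$ alignment sets then has an entry message and an exit message. Wherever these differ, join them by a path of alignment edges. The result is a completed cycle $\mathcal{C}_c$, of length $|\mathcal{C}_c|$. Let $m_2$ be the number of sets whose entry and exit messages coincide, and put $l_\Sigma=|\mathcal{C}_c|-m+m_2$.
\end{definition}

\begin{definition}[Bounded Density Coefficients]\label{def:bd}
A collection $\mathcal{G}$ of real random variables has bounded density if there are constants $0<\Delta_1\le\Delta_2<\infty$ and $f_{\max}<\infty$ such that all magnitudes lie in $[\Delta_1,\Delta_2]$, and any $j$ of the variables, given any finite set of the others, have a joint density that is at most $f_{\max}^{\,j}$.
\end{definition}

\section{System Model}
\subsection{The Channel}
The model is that of \cite{DJ}, with the factor $\sqrt{P}$ absorbed into the inputs. At time $t$, Receiver $k$ observes
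\begin{equation}
Y_k(t)=G_{kk}(t)X_k(t)+\sum_{l\in\mathcal{M}_k}G_{kl}(t)X_l(t)+Z_k(t).
\end{equation}
All quantities are real. The noises are i.i.d.\ standard Gaussian and independent of the messages and gains. The messages are independent and uniform, and over a block of length $n$ each codeword satisfies $\E\sum_tX_k(t)^2\le nP$. The gains $G_{kl}(t)$ are distinct members of a bounded density collection $\mathcal{G}$, which is what $T_c=1$ means here. They need be neither independent nor identically distributed. The receivers know $\mathcal{G}$.

\subsection{Finite Precision CSIT}
The transmitters know the law of $\mathcal{G}$ but not its realization. Thus each codeword is a function of its message, and the codewords are independent of $\mathcal{G}$.

The model of \cite{DJ} also lets the transmitters see channel estimates, conditioned on which the gains still have bounded density. This reduces to the case above. By Markov's inequality, some realization of the estimates (and of any encoder randomness) makes the error probability and all $K$ powers at most $K+2$ times their averages. Fix that realization. A constant factor in power does not affect DoF, and our bounds depend on the law of the gains only through $\Delta_1,\Delta_2,f_{\max}$.

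\subsection{DoF}
A symmetric DoF value $\alpha$ is achievable if there are achievable rate tuples $(R_1(P),\ldots,R_K(P))$ with $R_k(P)/(\frac12\log P)\to\alpha$ for every $k$ as $P\to\infty$. Logarithms are natural. We put $\Lambda=\frac n2\log P$ and write $A\lesssim B$ for $A\le B+n\,o(\log P)$, where the $o(\log P)$ term is uniform in $n$.

\section{Results: The Odd Cycle Bound}
\begin{theorem}\label{thm:main}
Consider a partially connected $K$ user interference channel with finite precision CSIT and $T_c=1$. For every completed cycle with $m$ odd, every achievable symmetric DoF value satisfies
\begin{equation}\label{eq:main}
\alpha\le\frac12\left(1-\frac{1}{m+2l_\Sigma+2m_2}\right).
\end{equation}
\end{theorem}

Theorem 1 of \cite{DJ} has the denominator $m+2l_\Sigma$, so the two statements agree when $m_2=0$. The following network shows that the term $2m_2$ cannot be dropped. Let $K=9$ and
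\[
\mathcal{M}_1=\{2\},\quad\mathcal{M}_2=\{3\},\quad\mathcal{M}_3=\{1\},\qquad
\mathcal{M}_{i+3}=\emptyset,\quad\mathcal{M}_{i+6}=\{i,i+3\}\quad(i=1,2,3).
\]
The reduced graph is a triangle on the sets $\{W_i,W_{i+3}\}$. Its completed cycle is $W_1W_2W_3$, with $m=m_2=l_\Sigma=3$, so the bound of \cite{DJ} reads $\alpha\le4/9$. Now use $15$ slots as follows, where each $\bullet$ is a fresh symbol and a blank is silence.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccccccccc}
\text{slot}&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
\text{User }1&y&x&\bullet&\bullet&\bullet&\bullet&\bullet&x&y&&&&&&\\
\text{User }4&&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&&&&&&&\\
\text{User }7&&&&&&&&&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet\\\hline
\text{User }2&&&&&&y'&x'&\bullet&\bullet&\bullet&\bullet&\bullet&x'&y'&
\end{array}
\]
Users $2,5,8$ follow the patterns of Users $1,4,7$ shifted cyclically by $5$ slots, and Users $3,6,9$ follow them shifted by $10$. Receiver $1$ reads $x',y'$ in slots $12,13$, cancels them, and finds its seven symbols in slots $0$--$6$. Receiver $7$ reads $y$ in slot $0$ and cancels it in slot $8$. Receiver $4$ hears no interference. The other receivers are symmetric to these. Each cancellation amplifies the noise by a bounded factor, so every user achieves $7/15>4/9$ DoF. This is exactly the value in (\ref{eq:main}).

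The faulty step in \cite{DJ} is in Section 5.2.2, where the joint entropy of the $m$ conflict terms is equated with the sum of their entropies. When $m_2>0$, one codeword enters two of these terms, and they need not be independent.\footnote{The illustration in Figure 1(d) of \cite{DJ} has $(m,m_2,l_\Sigma)=(3,1,3)$. For that cycle (\ref{eq:main}) gives $5/11$ in place of $4/9$. We make no claim about the optimal DoF of that particular network.} The example extends to all parameter values, as shown in Appendix \ref{app}.

\begin{theorem}\label{thm:tight}
For every triple $(m,m_2,l_\Sigma)$ that arises from a completed cycle with $m\ge3$ odd, some network having a completed cycle with these parameters achieves equality in (\ref{eq:main}).
\end{theorem}

The two applications in \cite{DJ} follow from Theorem \ref{thm:main} as before.

\begin{corollary}[\cite{DJ}]
With finite precision CSIT and $T_c=1$, the value $\alpha=1/2$ is achievable if and only if there is no internal conflict and $\mathbb{G}_r$ has no odd cycle.
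\end{corollary}
\proof The two conditions are sufficient by \cite[Theorem 1]{Gou}. The first is necessary by \cite{TIM}, and the second because the right side of (\ref{eq:main}) is below $1/2$.\hfill\QED

\begin{corollary}[\cite{DJ}]
With finite precision CSIT and $T_c=1$, both networks in Figure 16 of \cite{NA} have optimal symmetric DoF $4/9$.
\end{corollary}
\proof Each has a completed cycle with $(m,m_2,l_\Sigma)=(3,0,3)$, exhibited in \cite{DJ}, so (\ref{eq:main}) gives $\alpha\le4/9$. This value is achieved in \cite{NA,Gou}.\hfill\QED

\section{Proof of Theorem \ref{thm:main}}
Let $\alpha$ be achievable. For each $P$, fix a code whose error probability is small enough that Fano's inequality gives $\alpha\Lambda\lesssim I(X_k;Y_k\mid\mathcal{G})$ for all $k$. Symbols without a time index denote whole blocks.

\subsection{Alignments and Conflicts}\label{sec:setup}
Wherever $\mathcal{C}_c$ visits an alignment set at a single message $W$, replace $W$ by a walk $W,\tilde W,W$ along an alignment edge and back. Such an edge exists because the set is connected and has at least two messages. Treat the positions of the resulting closed walk as distinct vertices of a cycle $\mathcal{C}$, each labeled by a user. Then $\mathcal{C}$ has $m$ conflict edges, no two of them adjacent, and
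\[
L=|\mathcal{C}_c|-m+2m_2=l_\Sigma+m_2
\]
alignment edges. Let $\mathcal{E}_\al$ be the set of alignment edges. Let $\mathcal{E}_\cf$ be the partition of the $L+m$ vertices into the $m$ conflict edges and the remaining singletons.

Give each vertex $v$ its own copy $X_v$ of its user's random codeword, and let $X=(X_v)_v$. For each $e$ in $\mathcal{E}_\al$ or $\mathcal{E}_\cf$, define
\begin{equation}
Y_e(t)=\sum_{v\in e}g_{e,v}(t)X_v(t)+Z_e(t).
\end{equation}
Here $Z_e$ is standard Gaussian noise, and $g_e=(g_{e,v}(t))_{v,t}$ is a copy of the gains from the users in $e$ to a receiver chosen as follows. For an alignment edge it is a third receiver that hears both users. For a conflict edge it is the receiver of one user that hears the other. For a singleton it is the user's own receiver. All the blocks $X_v,g_e,Z_e$ are taken mutually independent. Collect the outputs and gains over $\mathcal{E}_\al$ into $Y_\al,G_\al$, and those over $\mathcal{E}_\cf$ into $Y_\cf,G_\cf$. We bound $I_\cf-I_\al$ from both sides, where
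\[
I_\al=I(X;Y_\al,G_\al),\qquad I_\cf=I(X;Y_\cf,G_\cf).
\]

\subsection{Bounding $I_\cf-I_\al$ from below: Fano's Inequality}
In the original network, let $Y_{k,S}=\sum_{l\in S}G_{kl}X_l+Z_k$ and $J_k(S)=h(Y_{k,S}\mid\mathcal{G})-h(Z_k)$. The power constraint gives $J_k(S)\lesssim\Lambda$. For $S\subseteq\mathcal{M}_k$, revealing the interferers outside $S$ to Receiver $k$ gives
\[
\alpha\Lambda\lesssim I(X_k;Y_{k,S\cup\{k\}}\mid\mathcal{G})=J_k(S\cup\{k\})-J_k(S).
\]
For distinct $u,v\in\mathcal{M}_k$, take $S=\emptyset$, $\{v\}$ and $\{u,v\}$ in turn to obtain
\begin{equation}\label{eq:local}
J_k(\{k\})\gtrsim\alpha\Lambda,\qquad J_k(\{k,v\})\gtrsim2\alpha\Lambda,\qquad J_k(\{u,v\})\lesssim(1-\alpha)\Lambda.
\end{equation}
The middle bound also uses $J_k(\{v\})\gtrsim J_v(\{v\})\gtrsim\alpha\Lambda$, which holds because
\begin{align*}
J_v(\{v\})-J_k(\{v\})&\le I(X_v;Y_{v,\{v\}}\mid Y_{k,\{v\}},\mathcal{G})\\
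&\le h\Big(Z_v-\frac{G_{vv}}{G_{kv}}Z_k\,\Big|\,\mathcal{G}\Big)-h(Z_v)\le\frac n2\log\Big(1+\frac{\Delta_2^2}{\Delta_1^2}\Big).
\end{align*}

Each $I(X;Y_e,g_e)$ equals the corresponding quantity in (\ref{eq:local}). Over $\mathcal{E}_\cf$ these terms add up to $I_\cf$, since the sets $e$ are disjoint. Over $\mathcal{E}_\al$ they add up to at least $I_\al$, since the pairs $(Y_e,g_e)$ are independent given $X$. Therefore
\begin{equation}\label{eq:lower}
I_\cf-I_\al\gtrsim\big((L+m)\alpha-L(1-\alpha)\big)\Lambda.
\end{equation}

\subsection{Bounding $I_\cf-I_\al$ from above: A Posterior Copy}
Given $(Y_\al,G_\al)$, draw $X'$ from the conditional law of $X$, independently of everything else. Then $(X',Y_\al,G_\al)$ has the same law as $(X,Y_\al,G_\al)$. Define
\[
\delta_v(t)=X_v(t)-X'_v(t),\qquad b_v(t)=\log(1+|\delta_v(t)|),\qquad b_e(t)=\max_{v\in e}b_v(t),
\]
\[
B_\al=\E\sum_t\sum_{e\in\mathcal{E}_\al}b_e(t),\qquad B_\cf=\E\sum_t\sum_{e\in\mathcal{E}_\cf}b_e(t).
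\]
Since $\E\sum_{t,v}\delta_v(t)^2\le4(L+m)nP$, Jensen's inequality gives
\begin{equation}\label{eq:power}
\E\sum_t\max_vb_v(t)\le n\log\Big(1+2\sqrt{(L+m)P}\Big)\lesssim\Lambda.
\end{equation}

\subsubsection{Alignments: $I_\al\gtrsim I(X;X')+B_\al$}\label{sec:al}
By data processing, the chain rule, and the independence of $X$ and $G_\al$,
\begin{equation}\label{eq:copy}
I_\al=I(X';Y_\al,G_\al)\ge I(X';X,G_\al)=I(X;X')+h(G_\al)-h(G_\al\mid X,X').
\end{equation}
The conditional density here exists because $(X,X')$ takes finitely many values. Bounded density gives $h(G_\al)\ge-2Ln\log f_{\max}$.

For the last term, fix $t$ and $e=\{u,v\}\in\mathcal{E}_\al$, and drop both indices from $g,Y,Z$. The variable $Z'=Y-g_uX'_u-g_vX'_v$ has the same law as $Z$, and
\[
g_u\delta_u+g_v\delta_v=Z'-Z.
\]
Given $(X,X')$, name the ends so that $|\delta_u|\ge|\delta_v|$, and choose $s\in\{1,-1\}$ with $s\delta_u=|\delta_u|$. The linear map
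\[
(g_u,g_v)\longmapsto\big(g_u+s(g_u\delta_u+g_v\delta_v),\ g_v\big)=\big(g_u+s(Z'-Z),\ g_v\big)
\]
has determinant $1+|\delta_u|=\exp(b_e)$. Each coordinate of the image has unconditional second moment at most $(\Delta_2+2)^2$, so the entropy of the image given $(X,X')$ is bounded above by a constant. Hence
\[
h(g_u,g_v\mid X,X')\le O(1)-\E\,b_e(t).
\]
Summing over $e$ and $t$ gives $h(G_\al\mid X,X')\lesssim-B_\al$ by subadditivity, and (\ref{eq:copy}) yields the claim.

\subsubsection{Conflicts: $I_\cf\lesssim I(X;X')+B_\cf$}\label{sec:cf}
For $e\in\mathcal{E}_\cf$, subtracting the contribution of $X'$ from $Y_e(t)$ leaves $T_e(t)=\sum_{v\in e}g_{e,v}(t)\delta_v(t)+Z_e(t)$. The gains and noises of $\mathcal{E}_\cf$ are independent of $(X,X')$, so
\begin{equation}\label{eq:side}
I_\cf\le I(X;X')+I(X;Y_\cf\mid G_\cf,X')\le I(X;X')+\sum_t\sum_{e\in\mathcal{E}_\cf}\big(h(T_e(t))-h(Z_e(t))\big).
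\end{equation}
For $\epsilon>0$, nonnegativity of the relative entropy with respect to the density $\frac\epsilon2(1+|y|)^{-1-\epsilon}$ gives
\[
h(T_e(t))\le(1+\epsilon)\,\E\log(1+|T_e(t)|)+\log(2/\epsilon).
\]
Also $1+|T_e(t)|\le(1+2\Delta_2+|Z_e(t)|)\exp(b_e(t))$. Taking $\epsilon=1/\log P$, the sum in (\ref{eq:side}) is at most $(1+\epsilon)B_\cf+n\,O(\log\log P)$. By (\ref{eq:power}) we have $\epsilon B_\cf=O(n)$, and the claim follows.

\subsubsection{The Odd Cycle: $B_\cf-B_\al\lesssim\frac{m-1}{2}\Lambda$}\label{sec:odd}
Fix $t$ and a realization of $(X,X')$. Because $m$ is odd, we can orient $\mathcal{C}$ so that $b_v$ strictly increases along at most $(m-1)/2$ conflict edges. Mark the vertex at which each alignment edge ends. The marked vertices are the singletons and the starting vertices of the conflict edges, so each $e\in\mathcal{E}_\cf$ contains exactly one of them. Moreover $b_e$ equals the value at that vertex, unless $e$ is an increasing conflict edge. Thus
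\[
\sum_{e\in\mathcal{E}_\cf}b_e\le\sum_{v\text{ marked}}b_v+\frac{m-1}{2}\max_vb_v\le\sum_{e\in\mathcal{E}_\al}b_e+\frac{m-1}{2}\max_vb_v.
\]
Sum over $t$, take expectations and apply (\ref{eq:power}).

\subsubsection{Combining the Bounds}
Sections \ref{sec:al}--\ref{sec:odd} give $I_\cf-I_\al\lesssim\frac{m-1}{2}\Lambda$. Compare with (\ref{eq:lower}), divide by $\Lambda$ and let $P\to\infty$. We obtain $(m+2L)\alpha-L\le(m-1)/2$, that is,
\[
\alpha\le\frac12\left(1-\frac1{m+2L}\right).
\]
Since $L=l_\Sigma+m_2$, this is (\ref{eq:main}).\hfill\QED

\section{Conclusion}
The odd cycle bound follows from Fano's inequality and three short estimates on a posterior copy of the codewords. It holds with denominator $m+2l_\Sigma+2m_2$, which agrees with \cite{DJ} when $m_2=0$ and cannot be improved for any value of the parameters.

\appendix
\section{Achieving the Bound: Proof of Theorem \ref{thm:tight}}\label{app}
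Start from a completed cycle with the given parameters, form $\mathcal{C}$ as in Section \ref{sec:setup}, and orient it. Build a new network on the users that label $\mathcal{C}$, with only the following interference links. For each conflict edge $u\to v$, the receiver of $u$ hears the transmitter of $v$. For each pair of users joined by an alignment edge of $\mathcal{C}$, add a new user, the \emph{witness} of the pair, whose receiver hears both. Only witnesses hear two interferers, so the new network has no further alignment edges and contains the same completed cycle.

The scheme combines the usual fractional coloring of an odd cycle with repetition in the style of \cite{NA}. Write $N=m+2L=2r+1$ and index the slots modulo $N$. Note that $r\ge4$, because $L\ge m\ge3$. Assign to each vertex of $\mathcal{C}$ a window of $r$ consecutive slots, moving the window by $+r$ along each conflict edge and by $-1$ along each alignment edge. This is consistent around the cycle, since $mr-L\equiv mr+2rL\equiv0\pmod N$.

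A user that appears once on $\mathcal{C}$ sends $r$ symbols in its window. In a walk $W,\tilde W,W$, the three windows start at $a+2$, $a+1$ and $a$, for some $a$. The user of $W$ sends
\[
(y,\,x,\,z_1,\ldots,z_{r-2},\,x,\,y)\quad\text{in slots }a,\ldots,a+r+1,
\]
so that each of its two windows contains all $r$ of its symbols. The witness of $\{W,\tilde W\}$ sends $r$ symbols in slots $a+r+1,\ldots,a+2r$. Any other witnessed pair occupies $r+1$ slots, and its witness sends $r$ symbols in the remaining ones.

The witness of $\{W,\tilde W\}$ suffers interference only from $y$ in slot $a+r+1$, and it observes $y$ alone in slot $a$. The other witnesses suffer none in their own slots. Now consider a conflict edge $u\to v$, with windows $\{0,\ldots,r-1\}$ and $\{r,\ldots,2r-1\}$ after a shift. The user of $u$ is silent outside slots $0,\ldots,r+1$. Its window suffers interference only if the user of $v$ appears twice, and then only from that user's $y$ and $x$ in slots $r-2$ and $r-1$. These symbols are observed alone in slots $2r-1$ and $2r-2$, because $2r-2>r+1$. All remaining receivers hear no interferer.

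Thus every desired symbol is recovered after at most one cancellation, in Gaussian noise whose variance given the gains is bounded in terms of $\Delta_1,\Delta_2$. Coding each symbol stream over many such blocks gives it rate $\frac12\log P-O(1)$ per block. Every user therefore achieves $r/N=\frac12(1-\frac1N)$ DoF, which is the right side of (\ref{eq:main}).\hfill\QED

\end{document}
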